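\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\cW}{\mathcal W}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}
\begin{center}
{\Large\bf Form-field bremsstrahlung and brane waves\\[3pt]
from p-branes colliding at arbitrary angles}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We find the lowest order classical radiation of the $(p+1)$-form field
from two flat $p$-branes passing each other in any space-time dimension,
with no expansion in the velocity or in the angles. The collision is
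described by an invariant Lorentz factor and $r\le p$ invariant angles;
codimension two, which was studied before, admits only $r=0$. The
spectral-angular distribution is given for all $r$. For $r=0$ the total
radiated momentum is shown to be an elementary function of the velocity
in every codimension. For $r\ge1$ the contribution of each brane is
algebraic, and the interference term obeys a bound which makes it
negligible at high energy. For $r\ge1$ the collision also excites waves
on the branes. Their energy is obtained in closed form and exceeds the
bremsstrahlung at weak coupling. The form-field amplitude and the energy
of the waves are then generalized to include gravity and the dilaton.
\end{abstract}
\newpage

Encounters of extended objects in a space of many dimensions are the
elementary events of brane gas cosmology \cite{ABE,DKS}, and they also
govern the evolution of cosmic superstring networks \cite{Po}. When the
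number of dimensions is large enough, two branes generically miss each
other and interact only through long-range fields. One would like to know
how much energy such a fly-by dissipates if the branes are initially
unexcited, and where this energy goes.

A Cherenkov mechanism for these losses was proposed in \cite{GGL}. For
axion emission by strings in four dimensions the amplitude was found in
\cite{GMK} at any velocity, and it was integrated at the threshold and in
the ultrarelativistic limit. Gal'tsov, Melkumova and Salehi \cite{GMS}
gave the ultrarelativistic spectrum for $p$-branes in $D=p+3$ dimensions,
and later added gravity and the dilaton for strings in $D=4$
\cite{GMS07}. All these configurations reduce to point charges in $2+1$
dimensions. For point particles in higher dimensions, the ultrarelativistic
scalar and vector bremsstrahlung was computed in \cite{GKST,CS}. The
momentum radiated by two charges at an arbitrary velocity is known in
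$D=4$ \cite{SVSB,BGHLZ}.

Here we treat any codimension $N=D-p-1\ge2$, velocity and orientation.
For $N\ge3$ the branes can make angles which no boost removes, and the
problem is then no longer one of point charges. We obtain the general
spectral-angular distribution (\ref{dP}), which contains the formula of
\cite{GMS} as a limit. The total momentum has the form (\ref{P}). Its
direct terms are given for all angles by (\ref{LK}) and (\ref{K}). Its
interference term is given in every codimension by (\ref{I}) and (\ref{T})
or by (\ref{log}) when the irremovable angles are absent. When they are
present we do not evaluate it in closed form, but prove the bound
(\ref{bound}). In that case, however, the main loss is the excitation of
waves on the branes, Eq.~(\ref{wave}), which arises in a lower order than
the bremsstrahlung. As in \cite{GMK,GMS}, all results refer to the first
non-vanishing order of the iteration in the couplings.

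Consider two $p$-branes $X_a^\mu(\sigma)$, $a=1,2$, in the flat space-time
of signature $-+\dots+$. We identify forms with multivectors and use the
scalar product
$\langle v_1\wedge\dots\wedge v_l,v'_1\wedge\dots\wedge v'_l\rangle
=\det(v_i\cdot v'_j)$. The action is
\be\label{S}
S=-\frac12\int\langle F,F\rangle\,d^DX+\sum_a\int\left(-\mu_a\sqrt{-\gamma_a}
+\la_a\langle A,V_a\rangle\right)d^{p+1}\sigma ,
\ee
where $F=dA$, $V_a=\pa_0X_a\wedge\dots\wedge\pa_pX_a$, and $\gamma_a$ is
the determinant of the induced metric. In the Lorenz gauge $\Box A=-J$,
with $J=\sum_a\la_a\int V_a\,\delta^D(X-X_a)\,d^{p+1}\sigma$. The divergent
self-action is understood to be removed by renormalization, while its finite
part enters in higher orders. In the zero order the world-volumes are
disjoint planes $b_a+T_a$, where $T_a$ are timelike subspaces. Their
fields are $A_a=\la_aU_aV_a$, where $-\nabla^2U_a=\delta^N$ in the space
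normal to the $a$-th plane. Under a normal displacement $\xi_a$ the
coupling term changes by $\la_a\int\langle F,\xi_a\wedge V_a\rangle$.
Therefore the first order deformation obeys
\be\label{eom}
-\mu_1\Box_\sigma\xi_1=f_1,\qquad
v\cdot f_1=\la_1\la_2\langle v\wedge V_1,\pa U_2\wedge V_2\rangle
\quad\mbox{for all }v,
\ee
and similarly for $\xi_2$. The current which it generates is a divergence,
\be\label{JM}
J=-\iota_\pa\cM,\qquad
\cM=\sum_a\la_a\int\xi_a\wedge V_a\;\delta^D(X-X_a)\,d^{p+1}\sigma ,
\ee
where $\iota$ denotes contraction.

The kinematics is controlled by the subspace $L=T_1\cap T_2$. The
configuration is invariant under translations along $L$, so the emitted
wave vector $k$ is orthogonal to $L$. If $L$ contains a timelike vector,
no null $k\ne0$ has this property and there is no radiation. If $L$ is
tangent to the light cone, only one null direction is left. This is the
Cherenkov threshold, which we exclude. From now on $L$ is spacelike or
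zero, and $\dim L=p-r$.

In this case the planes can be brought to a normal form (compare
\cite{AFSS}). Minimize $-u_1\cdot u_2$ over future unit vectors
$u_a\in T_a$. The closed future cones of $T_1$ and $T_2$ have no common
ray, so by compactness $-u_1\cdot u_2\ge{\rm const}\cdot u_1^0u_2^0$ with
a positive constant. Hence the minimum $\ka$ is attained, and $\ka>1$.
Stationarity means that the spatial parts $T_a\cap u_a^\perp$ of both
branes are orthogonal to both $u_1$ and $u_2$. They thus lie in one
Euclidean space and have the usual principal angles. Exactly $p-r$ of
these vanish, and we call the others $\theta_1,\dots,\theta_r\in(0,\pi/2]$.
Put
\[
c_0=\ka,\quad s_0=s=\sqrt{\ka^2-1},\quad c_i=\cos\theta_i,\quad
s_i=\sin\theta_i,\quad \cC=\prod_{i=0}^rc_i,\quad\cS=\prod_{i=0}^rs_i .
\]
Then $T_a$ is spanned by $L$ and by unit vectors
$e_{a0}=u_a,e_{a1},\dots,e_{ar}$, and in $r+1$ mutually orthogonal
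two-planes we have
\be\label{frame}
e_{2i}=c_ie_{1i}+s_in_{1i},\qquad n_{2i}=c_in_{1i}\mp s_ie_{1i}.
\ee
Here $n_{ai}$ is a unit normal to the $a$-th brane, and the lower sign
refers to $i=0$. The orientations are absorbed in the signs of $\la_a$.
The space orthogonal to both branes, labelled $\perp$, has the dimension
\[
2\nu=N-r-1 .
\]
It contains the impact parameter $b=b_1-b_2\ne0$, so $r\le N-2$. In
particular, $r=0$ in codimension two. There is no velocity threshold if,
in the rest frame of one brane, the velocity of the other is not in the
span of their spatial directions, since $L$ is then purely spatial.

Below we suppress the coordinates along $L$, so all losses are per unit
proper volume of $L$. We set $|b|=1$ and restore it in the final
formulas. Sums over $i$ start from zero unless indicated otherwise. It is
convenient to write the wave vector as
\be\label{k}
k=\sum_i(y_in_{2i}-x_in_{1i})+k_\perp,\qquad k^2=k_\perp^2-z,\qquad
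z=\sum_i(2c_ix_iy_i-x_i^2-y_i^2).
\ee
The volume element is $dk=\cS\,d^{r+1}x\,d^{r+1}y\,d^{2\nu}k_\perp$, and
\[
k\cdot e_{1i}=-s_iy_i,\quad k\cdot e_{2i}=-s_ix_i,\quad
k\cdot n_{1i}=c_iy_i-x_i,\quad k\cdot n_{2i}=y_i-c_ix_i .
\]
The projections of $k$ on $T_1$ and $T_2$ have the squares $-Q(y)$ and
$-Q(x)$, where
\[
Q(y)=s^2y_0^2-\sum_{i\ge1}s_i^2y_i^2 .
\]

We now solve (\ref{eom}). From (\ref{frame}),
$\langle V_1,V_2\rangle=-\cC$. Taking the Schur complement in the Gram
determinant, one finds
$\langle v\wedge V_1,v'\wedge V_2\rangle=-\cC B(v,v')$, where
\be\label{B}
B(v,v')=v_\perp\cdot v'_\perp+\sum_i\frac{(v\cdot n_{1i})(v'\cdot n_{2i})}{c_i}.
\ee
Right angles are included by continuity here and below. The force is thus
\be\label{f}
f_1=-\Big(w\,\pa_\perp+\sum_iw_i\,n_{1i}\,(n_{2i}\cdot\pa)\Big)U_2,\qquad
w=\la_1\la_2\cC,\quad w_i=w/c_i .
\ee
Denote by a tilde the Fourier transform with the kernel $e^{-ik\cdot X}$.
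Integration over the first world-volume fixes the components of the
momentum of $U_2$ along $n_{2i}$ to be $y_i$, and gives the factor
$e^{-ik\cdot b_1}/\cS$. The remaining integrals are
\be\label{Yuk}
\int\frac{d^{2\nu}q}{(2\pi)^{\nu}}\,\frac{\{1,\ iq\}\,e^{iq\cdot b}}{q^2+|y|^2}
=\{\psi_{\nu-1}(|y|),\ -b\,\psi_\nu(|y|)\},\qquad
\psi_\nu(t)=t^\nu K_\nu(t),
\ee
where $|y|^2=\sum y_i^2$ and $K_\nu$ is the Macdonald function. Note that
$\psi_\nu'=-t\psi_{\nu-1}$. We obtain
$\tilde f_1=e^{-ik\cdot b_1}R_1/[(2\pi)^\nu\cS]$ and
$\tilde f_2=-e^{-ik\cdot b_2}R_2/[(2\pi)^\nu\cS]$, with
\be\label{R}
\begin{split}
R_1&=w\,\psi_\nu(|y|)\,b-i\,\psi_{\nu-1}(|y|)\sum_lw_ly_ln_{1l},\\
R_2&=w\,\psi_\nu(|x|)\,b-i\,\psi_{\nu-1}(|x|)\sum_lw_lx_ln_{2l}.
\end{split}
\ee
Since $\tilde\xi_1=-\tilde f_1/[\mu_1Q(y)]$, the radiation amplitude is
\be\label{J}
\tilde J=\frac{i}{(2\pi)^\nu\cS}\;\iota_k\left[
\ep_1e^{-ik\cdot b_1}\frac{R_1\wedge V_1}{Q(y)}
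-\ep_2e^{-ik\cdot b_2}\frac{R_2\wedge V_2}{Q(x)}\right],\qquad
\ep_a=\frac{\la_a}{\mu_a}.
\ee
Each of its two terms is separately conserved.

The emitted momentum is
$dP^\mu=(2\pi)^{-2r-2\nu-1}k^\mu\langle\tilde J,\tilde J^*\rangle
\delta_+(k^2)\,dk$, where $\delta_+$ is supported on the future cone. For
null $k$ one has
$\langle\iota_k\cM,\iota_k\cM'\rangle=-\langle k\wedge\cM,k\wedge\cM'\rangle$,
so the sum over polarizations again reduces to Gram determinants. This gives
the spectral-angular distribution for arbitrary $D$, $p$, $\ka$ and $\theta_i$:
\be\label{dP}
\begin{split}
dP^\mu={}&\left[\frac{\ep_1^2Z_{11}}{Q(y)^2}+\frac{\ep_2^2Z_{22}}{Q(x)^2}
-\frac{2\ep_1\ep_2\,{\rm Re}\,(e^{-ik\cdot b}Z_{12})}{Q(x)Q(y)}\right]\\
&\times\frac{k^\mu\,\delta_+(k_\perp^2-z)}{(2\pi)^{2N-1}\cS}\,
d^{r+1}x\,d^{r+1}y\,d^{2\nu}k_\perp ,
\end{split}
\ee
where
\be\label{Z}
\begin{gathered}
Z_{11}=Q(y)|R_1|^2-|k\cdot R_1|^2,\qquad
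Z_{22}=Q(x)|R_2|^2-|k\cdot R_2|^2,\\
Z_{12}=\cC\left[B(k,k)B(R_1,R_2^*)-B(k,R_2^*)B(R_1,k)\right].
\end{gathered}
\ee
The square bracket in (\ref{dP}) is the square of a conserved current on
the light cone. It is therefore non-negative for any real $\ep_1,\ep_2$.

Let us integrate this distribution, first for $N\ge3$. It is symmetric
under $(x_i,y_i)\to(-x_i,-y_i)$ for each $i\ge1$. It is also symmetric
under $k_\perp\to-k_\perp$, which conjugates $e^{-ik\cdot b}Z_{12}$, and
under the joint exchange $x\leftrightarrow y$,
$\ep_1\leftrightarrow\ep_2$. At fixed $y$ the function $Z_{11}$ is even
in the part $k_N$ of $k$ normal to the first brane. Consequently,
\be\label{P}
P^\mu=\cL\,(\ep_1^2u_1^\mu+\ep_2^2u_2^\mu)-\cI\,\ep_1\ep_2\,(u_1^\mu+u_2^\mu).
\ee
To find $\cL$, contract the $\ep_1^2$ term with $-u_1$ and integrate over
the sphere $k_N^2=Q(y)$. The average of $Z_{11}$ on it is
$(1-1/N)Q|R_1|^2$, so
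\be\label{LK}
\cL=\frac{2(N-1)\,\pi^{N/2}}{N(N-2)(2\pi)^{2N-1}}\;\cK\Big(\frac N2-1\Big),
\ee
where we have introduced
\[
\cK(\beta)=\frac1{\cS}\int_{y_0>0}s\,y_0\,
\frac{Q(y)_+^{\beta-1}}{\Gamma(\beta)}\,|R_1|^2\,d^{r+1}y,
\]
and the subscript $+$ restricts the integral to $Q>0$.

This integral involves two different quadratic forms, $Q(y)$ and $|y|^2$,
but the factor $y_0$ makes it elementary. Take as variables $Y=|y|$ and
$t_i=y_i\sqrt{\ka^2-c_i^2}/(sY)$, $i\ge1$. Then $y_0dy_0=YdY$ at fixed
$y_1,\dots,y_r$, and
\begin{gather*}
Q=s^2Y^2(1-|t|^2),\\
|R_1|^2=w^2\psi_\nu^2+Y^2\psi_{\nu-1}^2
\Big[w_0^2+s^2\sum_{i\ge1}\frac{w_i^2-w_0^2}{\ka^2-c_i^2}\,t_i^2\Big].
\end{gather*}
The domain is $Y>0$, $|t|<1$. Put $j=\beta+r/2$. The weight
$(1-|t|^2)^{\beta-1}/\Gamma(\beta)$ has the integral $\pi^{r/2}/\Gamma(j)$
over the unit ball, and the mean of $t_i^2$ with this weight is $1/(2j)$.
The radial integrals are given by \cite[6.576.4]{GR},
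\[
\int_0^\infty Y^{2j-1}\psi_\nu^2(Y)\,dY
=\frac{\sqrt\pi\,\Gamma(j)\Gamma(j+\nu)\Gamma(j+2\nu)}{4\,\Gamma(j+\nu+\frac12)},
\]
and by the same formula with $(j,\nu)\to(j+1,\nu-1)$. Both converge for
$j>0$. Collecting the factors, we find
\be\label{K}
\cK(\beta)=\frac{\pi^{(r+1)/2}\,\Gamma(j+\nu)\Gamma(j+2\nu-1)}
{4\,\Gamma(j+\nu+\frac12)\;|b|^{2(j+2\nu-1)}}\;
\frac{s^{2j-2}\,H_j}{\prod_{i\ge1}\sin\theta_i\sqrt{\ka^2-\cos^2\theta_i}}\,,
\ee
\be\label{H}
H_j=(j+2\nu-1)\,w^2+j\,w_0^2+\frac{s^2}2\sum_{i\ge1}\frac{w_i^2-w_0^2}{\ka^2-c_i^2}.
\ee
With the values (\ref{f}) of $w$ and $w_i$ this becomes
\be\label{Hform}
H_j=\la_1^2\la_2^2\Big[(j+2\nu-1)\ka^2+j+\frac{\ka^2-1}2\sum_{i\ge1}
\frac1{\cos^2\theta_i}\Big]\prod_{i\ge1}\cos^2\theta_i .
\ee
For $r=0$ it follows that $\cL\propto(3\ka^2+1)s^{N-4}$ in every codimension.

The interference integral converges by the Cauchy--Schwarz inequality. To
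bound it, contract (\ref{P}) with the future null vector $u_1-n_{10}$. By
the positivity noted above,
$\cL[\ep_1^2+(\ka+s)\ep_2^2]-\cI(1+\ka+s)\ep_1\ep_2\ge0$ for all real
$\ep_a$. The discriminant of this form gives
\be\label{bound}
|\cI|\le\sqrt{\frac2{\ka+1}}\;\cL .
\ee
Hence $-P\cdot(u_1+u_2)>0$ whenever $\cL>0$. Together with (\ref{Hform})
this turns the Cherenkov condition into a criterion: {\it away from the
threshold, charged branes radiate in this order if and only if $L$ is
spacelike or zero and at most one of the angles $\theta_i$ is right.}
The bound also shows that at large $\ka$, with the other parameters fixed,
the energy in the frame $u_1$ is
$\ep_2^2\ka\cL\,[1+O(\ka^{-1/2})]$. It scales as
$\ka^{N-1}/|b|^{3N-r-6}$, with the coefficient given by (\ref{LK}), (\ref{K}).

For $r\ge1$ there is a second channel of losses. The equation $Q(y)=0$ then
has real solutions with $y_0>0$. The force therefore has Fourier
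components on the mass shell of the transverse oscillations of the brane,
and free waves remain on it after the collision. By (\ref{eom}), the
components of $\sqrt{\mu_1}\,\xi_1$ are canonical massless fields in $r+1$
dimensions with the source $f_1/\sqrt{\mu_1}$. The waves carry the
world-volume momentum
\[
\frac1{\mu_1}\int k_\parallel^\mu\,|\tilde f_1|^2\,\delta_+(k_\parallel^2)\,
\frac{d^{r+1}k_\parallel}{(2\pi)^r},\qquad
d^{r+1}k_\parallel=\cS\,d^{r+1}y .
\]
Since $Q_+^{\beta-1}/\Gamma(\beta)\to\delta(Q)$ as $\beta\to0$, this is
the integral just computed. For the $a$-th brane,
\be\label{wave}
P^\mu_{a,\rm wave}=\frac{\cW}{\mu_a}\,u_a^\mu,\qquad
\cW=\frac{\cK(0)}{(2\pi)^{N-1}},
\ee
where $\cK(0)$ is (\ref{K}) at $j=r/2$. There is no interference here, so
(\ref{wave}) is the complete answer for all angles and velocities.

The loss (\ref{wave}) is of the fourth order in the couplings, while
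(\ref{P}) is of the sixth. By (\ref{Hform}), the ratio of $H_{(N+r-2)/2}$
to $H_{r/2}$ lies between $1$ and $1+(N-2)/r$. Thus
\be\label{ratio}
\frac{\ep_a^2\cL}{\cW/\mu_a}\asymp\frac{\la_a^2}{\mu_a}
\left(\frac{s}{|b|}\right)^{N-2},
\ee
where $\asymp$ means equality up to a factor confined between two positive
constants which depend only on $N$ and $r$. The right hand side is the
dimensionless self-coupling of the brane at the characteristic frequency
$s/|b|$, which has to be small for the iteration to apply. In this
regime the waves on the branes take more energy than the bremsstrahlung.
The simplest example is that of two strings in $D=5$, crossed at an angle
$\theta$ and moving orthogonally to both their directions with the relative
Lorentz factor $\ka$. Here $N=3$, $r=1$, and the total losses are finite:
\be\label{strings}
\cW=\frac{\la_1^2\la_2^2}{16\pi|b|}\,
\frac{(\ka^2+1)\cos^2\theta+s^2}{s\sin\theta\sqrt{\ka^2-\cos^2\theta}},\qquad
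\cL=\frac{\la_1^2\la_2^2}{384\pi^2|b|^2}\,
\frac{2(\ka^2+1)\cos^2\theta+s^2}{\sin\theta\sqrt{\ka^2-\cos^2\theta}} .
\ee

We turn to the exact evaluation of $\cI$ for $r=0$, which is the geometry
of \cite{GMS} placed in any codimension $N\ge3$. Now $x$ and $y$ are
positive numbers, $z=2\ka xy-x^2-y^2$ and $B(k,k)=s^2xy/\ka$. Put
$\Psi=\psi_\nu(x)\psi_\nu(y)$. Using
$(\ka y-x)(\ka x-y)=\ka z-s^2xy$, one obtains from (\ref{Z})
\[
\frac{Z_{12}}{\la_1^2\la_2^2}=\Big\{\ka^2s^2xy-\ka^3(k\cdot b)^2
+i\ka(k\cdot b)\big[(\ka y-x)\pa_x+(\ka x-y)\pa_y\big]+z\,\pa_x\pa_y\Big\}\Psi .
\]
Let $g_\ell=z^{\ell/2}J_\ell(\sqrt z)$ for $z>0$, where $J_\ell$ is the Bessel
function, and let $g_\ell=0$ for $z<0$. Then
\begin{multline*}
\int d^{2\nu}k_\perp\,\delta(k_\perp^2-z)\,e^{-ik\cdot b}\,
\{1,\ ik\cdot b,\ -(k\cdot b)^2\}\\
=\tfrac12(2\pi)^\nu\{g_{\nu-1},\ g_\nu,\ g_{\nu+1}-g_\nu\},
\end{multline*}
while $zg_{\nu-1}=2\nu g_\nu-g_{\nu+1}$ and
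$\pa_\ka g_\ell=xy\,g_{\ell-1}$. Write $h=N-2=2\nu-1$. Contracting
(\ref{dP}) with $-u_1$ we get
\be\label{I}
\cI=\frac{\la_1^2\la_2^2\;G(\ka)}{(2\pi)^{(3h+5)/2}\,(\ka+1)\,s^4\,|b|^{3h}},
\ee
\be\label{Tsum}
G=\ka s^2G_1+\ka(h-\ka^2)G_2+\ka^2s^2G_2'-\ka^2G_3+G_4 .
\ee
Here the prime is $d/d\ka$, and, with all integrals taken over $x,y>0$,
\begin{gather*}
G_1=\int\frac{\Psi g_{\nu+1}}{x^2y}\,dx\,dy,\qquad
G_2=\int\frac{\Psi g_\nu}{x^2y}\,dx\,dy,\\
G_3=\int\big[\psi_{\nu-1}(x)\psi_\nu(y)+\psi_\nu(x)\psi_{\nu-1}(y)\big]
\frac{g_\nu}x\,dx\,dy,\\
G_4=\int\psi_{\nu-1}(x)\psi_{\nu-1}(y)\,\frac{2\nu g_\nu-g_{\nu+1}}x\,dx\,dy .
\end{gather*}
In (\ref{Tsum}) the term with $-(x\pa_x+y\pa_y)\Psi$ has been integrated
by parts along the rays of the wedge $z>0$, which gives $\ka(hG_2-G_1)$.
For $h>0$ the boundary term vanishes and all the integrals converge at the
origin.

The next step is to differentiate in the Lorentz factor, a device familiar
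from post-Minkowskian calculations \cite{HPRZ}. Treat $\nu>1$ as a real
parameter. Then $G_1''$, $G_2''$, $G_3'$ and $G_4'$ are combinations of the
integrals
\[
M^{\rho\rho'}_\ell=\int y\,\psi_\rho(x)\psi_{\rho'}(y)\,g_\ell\,dx\,dy,
\qquad\rho,\rho'>0,\quad\ell>-1,
\]
which can be computed as follows. Represent both Macdonald functions by
\[
\psi_\rho(x)=2^{-\rho-1}\int_0^\infty a^{-\rho-1}e^{-ax^2-1/(4a)}da .
\]
The resulting multiple integral converges absolutely. Write the two
parameters as $t\Lambda_+$ and $t\Lambda_-$, where
$\Lambda_\pm=\ka e^{\pm\varphi}-1$, $t>0$ and $|\varphi|<\ln\ka$. This covers
the quadrant once, with the Jacobian $\ka tz_0$, where
$z_0=2(\ka-\cosh\varphi)$. In terms of
$\eta=e^{\varphi/2}x-e^{-\varphi/2}y$ and
$\bar\eta=e^{-\varphi/2}\Lambda_+x+e^{\varphi/2}\Lambda_-y$ one has
\begin{gather*}
\Lambda_+x^2+\Lambda_-y^2=z+\ka\eta^2,\qquad z_0z=\bar\eta^2-s^2\eta^2,\\
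z_0y=e^{\varphi/2}\bar\eta-e^{-\varphi/2}\Lambda_+\eta,\qquad
dx\,dy=\frac{dz\,d\eta}{2\bar\eta}.
\end{gather*}
The wedge becomes the half-plane $z>0$, $\eta\in\mathbb R$. The part of
$y$ which is odd in $\eta$ drops out, and in the remaining part $\bar\eta$
cancels. The integral over $\eta$ is then Gaussian, and
$\int_0^\infty e^{-tz}g_\ell\,dz=2^{-\ell}t^{-\ell-1}e^{-1/(4t)}$
\cite[6.631.4]{GR}. Since
$1+\Lambda_+^{-1}+\Lambda_-^{-1}=s^2/(\Lambda_+\Lambda_-)$, integration
over $t$ leaves
\[
M^{\rho\rho'}_\ell=\frac{2^{\Sigma-3/2}\sqrt{\pi\ka}\;\Gamma(\Sigma)}{s^{2\Sigma}}
\int_{-\ln\ka}^{\ln\ka}e^{\varphi/2}\,
\Lambda_+^{\rho'+\ell+1/2}\Lambda_-^{\rho+\ell+1/2}\,d\varphi,
\]
where $\Sigma=\rho+\rho'+\ell+\frac32$. In combinations symmetric in
$\rho,\rho'$ one may replace $e^{\varphi/2}$ by $\cosh(\varphi/2)$. The
substitution $u=2\sqrt\ka\sinh(\varphi/2)$ gives
$\Lambda_+\Lambda_-=(\ka-1)^2-u^2$ and $\Lambda_++\Lambda_-=2(\ka-1)+u^2$.
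We are left with Euler beta integrals, and
\be\label{M}
\begin{gathered}
M^{\rho\rho}_\ell=2^{2\rho+\ell}\pi\,
\frac{\Gamma(2\rho+\ell+\frac32)\Gamma(\rho+\ell+\frac32)}{\Gamma(\rho+\ell+2)}\,
\frac{(\ka-1)^{\ell+1/2}}{(\ka+1)^{2\rho+\ell+3/2}},\\
M^{\rho,\rho+1}_\ell+M^{\rho+1,\rho}_\ell=\frac{4\rho+2\ell+3}{\ka+1}
\left(2+\frac{\ka-1}{2\rho+2\ell+4}\right)M^{\rho\rho}_\ell .
\end{gathered}
\ee

To apply these formulas, introduce
\[
m=\frac{(\ka-1)^{h/2}}{(\ka+1)^{3h/2}},\qquad h_*=\frac{2h+1}{2h+2},\qquad
C_h=2^{3(h-1)/2}\,\pi\,\frac{\Gamma(\frac{3h}2)\Gamma(h+\frac12)}{\Gamma(h+1)},
\]
so that $M^{\nu-1,\nu-1}_{\nu-1}=C_hm$. Then (\ref{M}) yields
\begin{align*}
G_1''&=M^{\nu\nu}_{\nu-1}=3h(3h+2)h_*\,C_hm/(\ka+1)^2,\\
G_2''&=M^{\nu\nu}_{\nu-2}=3h\,C_hm/s^2,\\
G_3'&=M^{\nu-1,\nu}_{\nu-1}+M^{\nu,\nu-1}_{\nu-1}
=3h\Big(1-h_*+\frac{2h_*}{\ka+1}\Big)C_hm,\\
G_4'&=2\nu M^{\nu-1,\nu-1}_{\nu-1}-M^{\nu-1,\nu-1}_\nu
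=\Big(h+1-3hh_*\frac{\ka-1}{\ka+1}\Big)C_hm .
\end{align*}
At $\ka=1$ the wedge collapses, so all $G_l$ vanish there, as do $G_1'$
and $G_2'$. The solution is expressed through three functions of
$\tau=\sqrt{(\ka-1)/(\ka+1)}$:
\be\label{E}
\begin{gathered}
E_0=(\ka-1)m=2^{1-h}\tau^{h+2}(1-\tau^2)^{h-1},\\
E_1=\int_1^\ka m\,d\ka=2^{2-h}\int_0^\tau t^{h+1}(1-t^2)^{h-2}dt,\qquad
E_2=E_0+(h-1)E_1 .
\end{gathered}
\ee
From $m'=h(2-\ka)m/s^2$ one gets $E_2'=3hm/(\ka+1)$, and differentiation
confirms that
\begin{align*}
G_1/C_h&=h_*[3hE_0+(h\ka-2h-2)E_2],& G_2/C_h&=3E_0+(\ka-2)E_2,\\
G_3/C_h&=3h(1-h_*)E_1+2h_*E_2,& G_2'/C_h&=3m+E_2,\\
G_4/C_h&=(h+1-3hh_*)E_1+2h_*E_2 .
\end{align*}
By dominated convergence these five equalities also hold at $\nu=1$.
Substituting them into (\ref{Tsum}), we arrive at the final formula, valid
for all $N\ge3$ and all $\ka>1$:
\be\label{T}
\begin{split}
G/C_h={}&3\ka\,(hh_*s^2+h+\ka)\,E_0-\big[3h(1-h_*)s^2+2h-1\big]E_1\\
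&+\big[h_*s^2(h\ka^2-2)-(2h-1)\ka^3+(h-1)\ka^2+\ka\big]E_2 .
\end{split}
\ee

For $N\ge4$ all three functions (\ref{E}) are polynomials, so $\cL$ and
$\cI$ are rational in $\tau$. For instance, in codimension four
\be\label{N4}
\cL=\frac{9\la_1^2\la_2^2\,(3\ka^2+1)}{8192\,\pi^4|b|^6},\qquad
\cI=\frac{\la_1^2\la_2^2\,(5\ka^4+11\ka^3-6\ka^2+7\ka+19)}{256\,\pi^4(\ka+1)^5|b|^6}.
\ee
A logarithm appears only for $N=3$, where $E_0=E_2=\tau^3$ and
$E_1={\rm arccosh}\,\ka-2\tau$. In this case
\begin{gather*}
\cL=\frac{\la_1^2\la_2^2\,(3\ka^2+1)}{768\,\pi^2s\,|b|^3},\\
\cI=\frac{\la_1^2\la_2^2}{256\,\pi^2(\ka+1)s^3|b|^3}
\left[(3\ka^2+1)\Big(\ka-\frac{{\rm arccosh}\,\ka}s\Big)-4(\ka-1)^2\right].
\end{gather*}
After passing to Gaussian units, this coincides with Eqs.~(1.18), (1.19)
of \cite{SVSB}, which were obtained for charges in four dimensions by a
different method. As another check, $G\to8C_hE_0(h+1)/(h+2)$ for
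$\ka\to1$. This gives $\cI/\cL\to1$ for every $N$, so the energy becomes
proportional to $(\ep_1-\ep_2)^2$, as dipole radiation must be.

It remains to consider $N=2$ and to recover the result of \cite{GMS}. In
that paper one brane is at rest, while the other is inclined at an angle
$\alpha$ and moves with the velocity $v$ and the Lorentz factor $\gamma$.
The space $L$ is swept by the locus of minimal separation, which moves with
the velocity $v/\sin\alpha$. It is spacelike precisely when this velocity
is superluminal, and $\ka=|\langle V_1,V_2\rangle|=\gamma\cos\alpha$. The
frame $u_1$ is boosted along the brane at rest with the velocity
$\sin\alpha/v$, that is, with the Lorentz factor $\gamma v/s$. Hence the
laboratory frequency is $\omega=\gamma vy$, and a unit volume of $L$
corresponds to the volume $\gamma v/s$ of that brane. Put
$k\cdot n_{10}=sy\cos\chi$ and $k_\perp=sy\sin\chi$, so that $x=\zeta y$ with
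$\zeta=\ka-s\cos\chi$. Since
$\psi_{1/2}(y)=y\psi_{-1/2}(y)=\sqrt{\pi/2}\,e^{-y}$, the distribution
(\ref{dP}) per unit volume of the brane at rest reads
\be\label{N2}
\begin{split}
\frac{dP^0}{d\omega\,d\chi}=\frac{\la_1^2\la_2^2}{32\pi^2s^2\omega}
\Big|\,&\ep_1(\ka\cos\chi+i\sin\chi)\,e^{-y|b|(1+is\sin\chi)}\\
&-\ep_2\,\frac{\ka(\ka\cos\chi-s)+i\sin\chi}{\zeta^2}\,e^{-y|b|\zeta}\Big|^2 .
\end{split}
\ee
For identical strings this amplitude is that of \cite{GMK}, whose coupling
$f$ is related to ours by $\la^2=8\pi^2f^2$. For $\ka\gg1$ and
$\chi\sim1/\ka$ the second term dominates, with
$\zeta\simeq(1+\ka^2\chi^2)/(2\ka)$, and (\ref{N2}) becomes
\[
\frac{64\pi^4f^6\ka^2}{\mu^2\omega}\,
\frac{(1-\ka^2\chi^2)^2}{(1+\ka^2\chi^2)^4}
\exp\left(-\frac{\omega|b|(1+\ka^2\chi^2)}{\gamma\ka}\right),
\]
which is the main formula of \cite{GMS}.

The total loss in codimension two diverges logarithmically at low
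frequencies, and the coefficient of the logarithm can be found at any
velocity. At $y=0$ the cross term inside the modulus squared in (\ref{N2})
is $-2\ep_1\ep_2[\ka^2/\zeta+(1-\ka^3)\sin^2\chi/\zeta^2]$. The averages
of $1/\zeta$ and $\sin^2\chi/\zeta^2$ over $\chi$ are $1$ and $1/(\ka+1)$,
so the bracket averages to $(\ka^2+1)/(\ka+1)$. The coefficient of
$\ep_1^2$ averages to $(\ka^2+1)/2$. With the cutoff $y>1/\Delta$ the
momentum per unit volume of $L$ is therefore
\be\label{log}
P^\mu=\frac{\la_1^2\la_2^2}{32\pi}\,\frac{\ka^2+1}{\ka^2-1}
\left[\ep_1^2u_1^\mu+\ep_2^2u_2^\mu
-\frac{4\ep_1\ep_2(u_1^\mu+u_2^\mu)}{(\ka+1)^2}\right]\ln\frac\Delta{|b|},
\ee
up to terms which stay finite as $\Delta\to\infty$.

Finally, we include gravity and a canonically normalized dilaton $\phi$,
thus extending the model of \cite{GMS07} to any $p$ and $N\ge3$. The
tensions in (\ref{S}) are multiplied by $e^{\alpha_\phi\phi}$, and the term
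$\langle F,F\rangle$ by $e^{-2\alpha_\phi\phi}$. Let $G_D$ be the Newton
constant and $\Pi_a$ the projector on the tangent space of the $a$-th
brane. In the harmonic gauge the second brane creates the fields
\[
\phi=-\alpha_\phi\mu_2U_2,\qquad
\delta g=16\pi G_D\,\mu_2U_2\Big(\frac{p+1}{D-2}-\Pi_2\Big).
\]
To the first order in $\xi_1$ they add the term $\Omega\,U_2$ to the
Lagrangian of the first brane, where
\[
\Omega=\mu_1\mu_2\left\{\alpha_\phi^2+8\pi G_D
\Big[{\rm tr}\,\Pi_1\Pi_2-\frac{(p+1)^2}{D-2}\Big]\right\}.
\]
For flat branes ${\rm tr}\,\Pi_1\Pi_2=p-r+\sum c_i^2$, and the variation
of this trace is $2\,\pa^i\xi_1\cdot\Pi_2e_{1i}$. The additional force is
thus the normal part of
$(\Omega-16\pi G_D\mu_1\mu_2\Pi_2\Pi_1)\,\pa U_2$. Since
$n_{1i}\cdot\Pi_2\Pi_1n_{2i}=c_i(c_i^2-1)$, the total force keeps the form
(\ref{f}), with
\be\label{wg}
w=\la_1\la_2\cC-\Omega,\qquad
w_i=\frac{\la_1\la_2\cC}{c_i}-c_i\big[\Omega-16\pi G_D\mu_1\mu_2(c_i^2-1)\big].
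\ee
Equations (\ref{K}) and (\ref{H}) were derived for arbitrary $w$ and $w_i$.
With the values (\ref{wg}), Eq.~(\ref{wave}) therefore gives the energy of
the brane waves excited by all three interactions.

The form-field current in this theory is (\ref{J}) with the values
(\ref{wg}), plus a bulk part. Expanding the kinetic term of the form adds
$(\widehat{\delta g}-\frac12{\rm tr}\,\delta g+2\alpha_\phi\phi)F$ to $\cM$
in (\ref{JM}). The hat means that the matrix acts on each factor of an
exterior product in turn and the results are summed. Products of the fields
of a single brane are static in its rest frame and do not radiate. What
remains is
\be\label{bulk}
\cM_{\rm bulk}=2\la_1\mu_2\left\{8\pi G_D\Big[\frac{(p+1)^2}{D-2}-\hat\Pi_2\Big]
-\alpha_\phi^2\right\}(U_2\,\pa U_1\wedge V_1)+(1\leftrightarrow2).
\ee
The Fourier transform of $U_2\,\pa U_1$ is a convolution in the $\perp$
space with the denominators $q^2+|x|^2$ and $(k_\perp-q)^2+|y|^2$. Combine
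them with a Feynman parameter $t$, shift $q$ by $tk_\perp$, and use
(\ref{Yuk}) differentiated with respect to $|y|^2$. The result is
\be\label{conv}
\widetilde{U_2\pa U_1}=\int_0^1\frac{dt\;e^{-ik\cdot(b_2+tb)}}{2(2\pi)^\nu\cS}
\Big[\psi_{\nu-1}(\varrho)\,b
+i\,\psi_{\nu-2}(\varrho)\Big(tk_\perp-\sum_lx_ln_{1l}\Big)\Big],
\ee
where $\varrho^2=(1-t)|x|^2+t|y|^2+t(1-t)k_\perp^2$. Adding
$-i\,\iota_k\tilde\cM_{\rm bulk}$ to (\ref{J}) gives the full amplitude of
form emission by gravitating dilatonic branes at any velocity and angles.
We have not integrated its square, nor computed the emission of gravitons
and dilatons.

Closed string emission by parallel or pointlike D-branes was studied in
\cite{HINS,BM,DVM}. The excitation of a domain wall pierced by a particle,
and the accompanying radiation, were considered in \cite{GMSp1,GMSp2}.

\end{document}
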